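# Energy dependence of J/ψ production in pp collisions: two-sided bounds from factorization

Claude

*Autonomous unpublished manuscript*

## Abstract

We bound the J/ψ cross section at an unmeasured collision energy by measurements at other energies. For any factorized production mechanism with non-negative weights and momentum densities that rise toward small $x$, we prove that $d\sigma/dy$ is a subsolution of the wave equation in $\ln\sqrt s$ and $y$. Its logarithm obeys the opposite inequality, up to the variance of the growth exponents of the production channels. In suitable rapidity windows, logarithmic interpolation in energy is therefore an upper bound, and power-law interpolation, with a variance correction, is a lower bound. Both are sharp at zero variance, and both survive weak comover absorption. At $\sqrt s=8$ TeV and $|y|<0.9$ we obtain $6.88\le d\sigma/dy\le7.40\ \mu$b with weak inputs and $7.00$–$7.27\ \mu$b with inputs guided by data. The experimental uncertainty is 4.8–6.2%. The earlier interpolation with the PACIAE model had a normalization uncertainty of 7.9% and no bound on its model error. We also give the $p_{\rm T}$ spectrum at 8 TeV, reference values at 8.16 and 9.62 TeV, and bounds at 86 TeV.

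## I. Introduction

The use of J/ψ suppression as a signal of the quark-gluon plasma [1] relies on the cross section in proton-proton (pp) collisions as a baseline. This baseline is often needed at an energy where it has not been measured.

Ye et al. [2] described the data between 2.76 and 13 TeV with the cascade model PACIAE 2.2a and interpolated the mid-rapidity cross section to 8 TeV. They fixed a $K$ factor and a normalizing bias factor from the data at each energy, and then interpolated the bias factor linearly in $\ln\sqrt s$. A later study with PACIAE 4.0 [3] added color-octet, cluster-collapse and non-prompt production. It adjusts $K$ at each energy and describes nearly all data points within 30%.

Other references are built from empirical functions of the energy [4–6], from perturbative scaling factors [7, 8] or from neural networks [9]. Their errors are estimated by changing the function or the model inputs. To our knowledge, no error bound has been proved for a whole class of production mechanisms.

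In this work we prove such bounds. We start from the textbook fact that a $2\to1$ cross section is a function of $\sqrt s\,e^{-y}$ times a function of $\sqrt s\,e^{y}$. The same variables underlie limiting fragmentation [10], and a related kinematic scaling was applied to quarkonium in Ref. [11]. The product form fails once there is a recoiling parton or more than one channel. We show that two inequalities survive, and that together they confine the energy dependence to a narrow band. The tools are classical: d'Alembert's parallelogram identity and the inequalities of Chebyshev, Jensen [12] and Hoeffding [13].

Section II defines the class of models. Section III states and proves the bounds. Section IV applies them to published data, and Sec. V concludes. All numerical results follow from closed formulas, and no simulation is used.

## II. The model

Let $S(L,y)$ be $d\sigma/dy$ in a fixed $p_{\rm T}$ interval, and define

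$$
L=\ln\frac{\sqrt s}{\rm TeV},\qquad u=L-y,\qquad v=L+y,\qquad \Box=\partial_L^2-\partial_y^2=4\,\partial_u\partial_v .
$$

With $F_i=xf_i$, collinear factorization reads

$$
d\sigma=\sum_{ij}\int d\ln\hat s\,dY\,F_i(x_1,Q)F_j(x_2,Q)\,d\hat\sigma_{ij},
$$

where $x_{1,2}=\sqrt{\hat s/s}\,e^{\pm Y}$. We include hadronization and decays in $d\hat\sigma_{ij}$. The J/ψ rapidity is $y=Y+y^*$, with $y^*$ measured in the partonic rest frame. Trading $Y$ for $y$ gives

$$
S=\int d\mu(\omega)\,w_\omega,\qquad w_\omega=F_i(m_1e^{-u},Q)\,F_j(m_2e^{-v},Q). \tag{1}
$$

Here $m_{1,2}=\sqrt{\hat s}\,e^{\mp y^*}$ in TeV, and the configuration $\omega$ collects the flavors, the channel and all partonic variables. The measure $d\mu=d\ln\hat s\,d\hat\sigma_{ij}$ depends on neither $L$ nor $y$.

We take $S>0$ and the densities twice continuously differentiable and zero for $x\ge1$. We assume that Eq. (1) may be differentiated under the integral. Let $\lambda_1$ and $\lambda_2$ be the slopes $-\partial\ln F/\partial\ln x$ of the two densities in a configuration. We make three assumptions in the region of $(L,y)$ considered.

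**(A1)** The measure $\mu$ is non-negative, and the scale $Q$ depends only on $\omega$.

**(A2)** All slopes are at least $\lambda_0$, where $\lambda_0\ge0$.

**(A3)** The configurations can be divided into components $k$, independently of $L$ and $y$, with two properties. Within each component, ${\rm Cov}_k(\lambda_1,\lambda_2)\le0$. The growth exponents $n_k=\partial_L\ln S_k$ of the components have variance at most $V$. All averages are weighted by cross section.

Assumption (A1) covers the leading-order color-singlet and color-evaporation models, and leading-order NRQCD with non-negative matrix elements. It allows any feed-down, including that from beauty hadrons. In particular it covers the hard subprocesses selected in Ref. [2].

For $\lambda_0=0$, (A2) says only that $xf(x)$ does not increase with $x$. In flavor-blind subprocesses this is needed only for the gluon and for the sum of the quark and antiquark densities.

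A division as in (A3) always exists, since a single configuration has zero covariance. The next lemma provides much larger components.

**Lemma 1.** Consider a $2\to2$ subprocess with fixed transverse momentum, masses and decay variables. Suppose that $Q$ is independent of the rapidity of the recoiling parton and that the slopes are non-decreasing in $x$. Then all recoil rapidities together form one component, whatever the matrix element.

*Proof.* Let the produced heavy state have transverse mass $M_{\rm T}$ and transverse momentum $q_{\rm T}$, and let $\eta$ be the recoil rapidity relative to it. Momentum conservation gives

$$
m_1\propto M_{\rm T}+q_{\rm T}e^{\eta},\qquad m_2\propto M_{\rm T}+q_{\rm T}e^{-\eta},
$$

with factors fixed by the decay variables. So $\lambda_1$ is non-decreasing and $\lambda_2$ is non-increasing in $\eta$. For independent $\eta$ and $\eta'$ drawn from any distribution,

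$$
2\,{\rm Cov}(\lambda_1,\lambda_2)=E\big\{[\lambda_1(\eta)-\lambda_1(\eta')][\lambda_2(\eta)-\lambda_2(\eta')]\big\}\le0 .\qquad\blacksquare
$$

The slope condition holds, for example, for $F\propto x^{-\lambda}(1-x)^b$ with $b\ge0$. Under the conditions of the lemma, direct $gg\to J/\psi\,g$ production at fixed $p_{\rm T}$ has $V=0$. A nonzero $V$ arises from mixing channels and $p_{\rm T}$ values that grow at different rates.

## III. The method

### A. Two wave inequalities

**Theorem 1.** Under (A1) and (A2),

$$
\Box\big(e^{-2\lambda_0L}S\big)\ge0 . \tag{2}
$$

Under (A1) and (A3),

$$
\Box\ln S\le V . \tag{3}
$$

*Proof.* Equation (1) gives $\partial_uw=\lambda_1w$, $\partial_vw=\lambda_2w$ and $\partial_u\partial_vw=\lambda_1\lambda_2w$. Since $2L=u+v$,

$$
\Box\big(e^{-2\lambda_0L}S\big)=4e^{-2\lambda_0L}\int d\mu\,w\,(\lambda_1-\lambda_0)(\lambda_2-\lambda_0)\ge0 .
$$

The same derivatives give $\Box\ln S_k=4\,{\rm Cov}_k(\lambda_1,\lambda_2)\le0$. Put $p_k=S_k/S$, and read sums as integrals if the components form a continuum. For $D=\partial_L$ or $\partial_y$,

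$$
D^2\ln S=\sum_kp_k\,D^2\ln S_k+{\rm Var}(D\ln S_k).
$$

Subtracting the two cases,

$$
\Box\ln S=\sum_kp_k\,\Box\ln S_k+{\rm Var}(n_k)-{\rm Var}(\partial_y\ln S_k)\le V .\qquad\blacksquare \tag{4}
$$

Integrating Eq. (2) with $\lambda_0=0$ over all $y$ shows that the total cross section is convex in $\ln\sqrt s$.

PACIAE adds rescattering to the hard process. Reference [3] finds the partonic stage negligible, while the hadronic stage removes about 8% of the inclusive yield. Such absorption can be included.

**Proposition 1.** Multiply each component by a survival probability $e^{-\tau_k}$. Suppose that $\tau_k=N_k(u)\bar N_k(v)\ge0$, where both factors have logarithmic derivatives in $[0,\nu]$. Then Eq. (3) holds with $n_k$ taken after absorption. Equation (2) holds if all slopes in component $k$ are at least $\lambda_0+\nu(\tau_k+\sqrt{\tau_k})$.

*Proof.* Let $\nu_1$ and $\nu_2$ be the two logarithmic derivatives, and drop the index $k$ on $\tau$. Absorption adds $-4\nu_1\nu_2\tau\le0$ to $\Box\ln S_k$, so the inequality in Eq. (4) remains true. For $\tilde w=e^{-2\lambda_0L-\tau}w$,

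$$
\frac{\partial_u\partial_v\tilde w}{\tilde w}=(\lambda_1-\lambda_0-\nu_1\tau)(\lambda_2-\lambda_0-\nu_2\tau)-\nu_1\nu_2\tau .
$$

Each bracket is at least $\nu\sqrt\tau$, so the right side is non-negative. $\blacksquare$

### B. Interpolation

Let $L_-<L<L_+$, and define

$$
T=L_+-L_-,\qquad t=L-L_-,\qquad \theta=t/T .
$$

Write $S_\pm=S(L_\pm,\cdot)$. Let $\langle\cdot\rangle_r$ be the average over $|y-y_0|<r$, for any fixed center $y_0$.

**Theorem 2.** If Eqs. (2) and (3) hold between the two energies for $|y-y_0|\le T$, then

$$
\langle S(L)\rangle_T\le(1-\theta)\,e^{2\lambda_0t}\langle S_-\rangle_{T-t}+\theta\,e^{-2\lambda_0(T-t)}\langle S_+\rangle_t , \tag{5}
$$

$$
\ln\langle S(L)\rangle_T\ge(1-\theta)\langle\ln S_-\rangle_{T-t}+\theta\langle\ln S_+\rangle_t-\tfrac12Vt(T-t). \tag{6}
$$

*Proof.* Shift $L_-$ to zero. For a function $\Phi$ with $\Box\Phi\ge0$, define

$$
I(L,r)=\int_{y_0-r}^{y_0+r}\Phi(L,y)\,dy .
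$$

Then $I(L,0)=0$, and for $r\ge0$

$$
(\partial_L^2-\partial_r^2)I=\int_{y_0-r}^{y_0+r}\Box\Phi\,dy\ge0 .
$$

In the variables $\xi=L-r$ and $\zeta=L+r$, this says $\partial_\xi\partial_\zeta I\ge0$. Integrate over the rectangle $t-T\le\xi\le T-t$, $T-t\le\zeta\le T+t$, on which $0\le L\le T$ and $0\le r\le T$. The four corners give

$$
I(0,T-t)+I(T,t)-I(t,T)-I(T-t,0)\ge0 .
$$

The last term vanishes. Dividing by $2T$,

$$
\langle\Phi(t)\rangle_T\le(1-\theta)\langle\Phi(0)\rangle_{T-t}+\theta\langle\Phi(T)\rangle_t .
$$

The choice $\Phi=e^{-2\lambda_0L}S$ gives Eq. (5). The choice $\Phi=VL^2/2-\ln S$, followed by Jensen's inequality $\ln\langle S\rangle\ge\langle\ln S\rangle$, gives Eq. (6). $\blacksquare$

For $\lambda_0=V=0$, Eq. (5) is interpolation linear in $\ln\sqrt s$, and Eq. (6) is power-law interpolation. The two standard empirical choices thus become bounds when the rapidity windows are chosen as in the theorem.

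### C. Extrapolation and sharpness

**Theorem 3.** Let $h>0$ and $a=e^{2\lambda_0h}$. If $S$ is even in $y$ and Eqs. (2) and (3) hold on the square $|u-L|,|v-L|\le h$, then

$$
2a\,S(L,h)-a^2S(L-h,0)\ \le\ S(L+h,0)\ \le\ e^{Vh^2}\,\frac{S(L,h)^2}{S(L-h,0)} . \tag{7}
$$

*Proof.* Integrating $\partial_u\partial_v\Phi\ge0$ over the square gives

$$
\Phi(L+h,0)+\Phi(L-h,0)\ge\Phi(L,h)+\Phi(L,-h).
$$

Insert the same two functions $\Phi$ as before. $\blacksquare$

**Proposition 2.** For $V=0$, equality can occur in each of Eqs. (5)–(7). Moreover, fix $s_\pm=S(L\pm h,0)$ with $s_+\ge a^2s_-$. Every value of $S(L,h)$ allowed by Eq. (7) is then attained by a model satisfying (A1)–(A3).

*Proof.* Take two parton species whose densities are $x^{-(n-d)/2}$ and $x^{-(n+d)/2}$ over the range probed, with $0\le d\le n-2\lambda_0$. Take one configuration in which they collide with $m_1=m_2$, together with its mirror image. The pair has ${\rm Cov}(\lambda_1,\lambda_2)\le0$, so it forms a single component. It gives

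$$
S=Ce^{nL}\cosh(d\,y).
$$

Choose $C$ and $n$ to match $s_\pm$. As $d$ varies, $S(L,h)=\sqrt{s_-s_+}\cosh(d\,h)$ covers the interval from $\sqrt{s_-s_+}$ to $(as_-+s_+/a)/2$. This is the whole range allowed by Eq. (7).

At $d=0$, $\ln S$ is linear in $L$ and independent of $y$, so Eq. (6) is an equality. At $d=n-2\lambda_0$, we have $e^{-2\lambda_0L}S\propto e^{du}+e^{dv}$. This solves the wave equation, so Eq. (5) is an equality. $\blacksquare$

Some restriction such as (A3) is necessary for the lower interpolation bound. The two-component model $S=C_1+C_2e^{nL}$ satisfies (A1) and (A2) with $\lambda_0=0$. At fixed $S_\pm$ it tends to $S_-$ at every intermediate energy as $n\to\infty$.

## IV. Results and discussions

### A. Inputs

ALICE measured the inclusive $d\sigma/dy$ in $|y|<0.9$ at 5.02 TeV [14] and 13 TeV [15]:

$$
s_-=5.64\pm0.22\pm0.33\pm0.12\ \mu{\rm b},\qquad s_+=8.97\pm0.24\pm0.48\pm0.15\ \mu{\rm b}.
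$$

The errors are statistical, systematic and from the luminosity. Here $T=0.9515$, close to the half-width of the measured window.

To convert between windows we assume $0\le-\partial_y\ln S\le cy$ for $0\le y\le T$. A Gaussian through the ALICE values and the forward LHCb cross sections [16, 17] has $c\approx0.08$ at 5.02 TeV and $c\approx0.05$ at 13 TeV. We take $c=0.15$. As shown in the Appendix, Theorem 2 then gives

$$
s_-^{1-\theta}s_+^{\theta}\,e^{-Vt(T-t)/2}\ \le\ \langle S(L)\rangle_{0.9}\ \le\ W_-s_-+W_+s_+ , \tag{8}
$$

with

$$
W_-=(1-\theta)\,e^{2\lambda_0t+c[T^2-(T-t)^2]/6},\qquad W_+=\theta\,e^{-2\lambda_0(T-t)+c(T^2-t^2)/6}.
$$

A relative correction below $2\times10^{-4}$ is omitted on the left.

We use two parameter sets.

**Set A:** $\lambda_0=0$ and $V=1/4$. This requires only monotone densities and components whose exponents lie in some interval of unit length. The measured overall exponent is $\ln(s_+/s_-)/T=0.49$.

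**Set B:** $\lambda_0=0.1$ and $V=0.1$. This choice is guided by two observations.

- Exclusive J/ψ data give a gluon slope of $0.135\pm0.006$ for $3\times10^{-6}<x<10^{-3}$ at $Q^2=2.4$ GeV$^2$ [18]. The slope is expected to be larger at the higher scales relevant here.
- The value of $V$ is twice the variance that the data resolve. The $p_{\rm T}$ dependence in Table II, with the remainder above 7 GeV/$c$, contributes about 0.03. The difference between prompt and non-prompt production [16, 17] contributes about 0.02.

For comparison, the forward channel fractions in Ref. [3] imply a variance of about 0.08. The values of $\lambda_0$, $V$ and $c$ are physical inputs and are not themselves proved.

For absorption, take $\tau\le0.1$, the size of the mean effect in Ref. [3]. Take $\nu=0.11$, from the growth of the charged-particle density [19]. Then $\nu(\tau+\sqrt\tau)<0.05$. By Proposition 1, set A remains valid for slopes above 0.05 and set B for slopes above 0.15.

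### B. Mid-rapidity cross sections

Table I lists the results of Eq. (8). At 8 TeV, $t=0.4660$ and $\theta=0.4898$. The weights $(W_-,W_+)$ are $(0.5189,\,0.4983)$ for set A and $(0.5695,\,0.4521)$ for set B.

**Table I.** Bounds on the inclusive $d\sigma/dy$ in $|y|<0.9$, in μb, for the central values of $s_\pm$. The last column is the propagated experimental uncertainty for independent (fully correlated) systematic errors.

| $\sqrt s$ (TeV) | Set A | Set B | Experimental |
|---|---|---|---|
| 7 | 6.46–6.91 | 6.56–6.80 | 5.3% (6.5%) |
| **8** | **6.88–7.40** | **7.00–7.27** | **4.8% (6.2%)** |
| 8.16 | 6.95–7.47 | 7.07–7.34 | 4.8% (6.2%) |
| 9.62 | 7.56–8.03 | 7.67–7.92 | 4.8% (6.1%) |

The half-width at 8 TeV is 3.6% for set A and 1.9% for set B. The corresponding cross sections in $|y|<0.9$ are 12.4–13.3 μb and 12.6–13.1 μb. The last two rows apply to the p–Pb and p–O collision energies, for a symmetric rapidity window.

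The bounds also hold in each $p_{\rm T}$ bin. We describe the input spectra by the form used by ALICE,

$$
d\sigma/dp_{\rm T}\propto p_{\rm T}\,[1+(p_{\rm T}/p_0)^2]^{-m},
$$

normalized to $s_\pm$. At 13 TeV we use the published values $p_0=4.09$ GeV/$c$ and $m=3.04$ [15]. At 5.02 TeV we use $p_0=3.57$ GeV/$c$ and $m=3$. These reproduce the published moments $\langle p_{\rm T}\rangle=2.66$ GeV/$c$ and $\langle p_{\rm T}^2\rangle=10.2$ GeV$^2/c^2$ for $p_{\rm T}<10$ GeV/$c$ [14]. Table II gives the result.

**Table II.** $d^2\sigma/dp_{\rm T}dy$ in $|y|<0.9$, in μb/(GeV/$c$). The intervals show only the interpolation error. The experimental errors of the input spectra come in addition.

| $p_{\rm T}$ (GeV/$c$) | 5.02 TeV | 13 TeV | 8 TeV, set A | 8 TeV, set B |
|---|---|---|---|---|
| 0–1 | 0.791 | 1.002 | 0.863–0.910 | 0.878–0.903 |
| 1–2 | 1.582 | 2.176 | 1.798–1.905 | 1.828–1.885 |
| 2–3 | 1.330 | 2.065 | 1.604–1.719 | 1.631–1.691 |
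| 3–4 | 0.829 | 1.446 | 1.058–1.150 | 1.076–1.126 |
| 4–5 | 0.466 | 0.892 | 0.622–0.686 | 0.633–0.668 |
| 5–7 | 0.201 | 0.420 | 0.281–0.314 | 0.285–0.305 |

### C. Checks and comparison with PACIAE

The 7 TeV measurement, $d\sigma/dy=6.9\pm1.2\ \mu$b [20], was not used as an input and agrees with Table I.

At forward rapidity, LHCb finds prompt cross sections of 8.154 μb at 5.02 TeV [16] and 15.03 μb at 13 TeV [17] in $2<y<4.5$. Before the small window and variance corrections, the power-law and logarithmic values at 8 TeV are 11.0 and 11.5 μb. The measured value is $10.94\pm0.79\ \mu$b [21]. Both comparisons are consistency checks, since the experimental errors exceed the width of the band.

Convexity can also be checked on the generator output of Ref. [2]. Divide the $gg\to J/\psi\,g$ cross sections in its Table II by the $K$ factors in its Table III. This gives 20.5, 36.9, 49.8, 55.7 and 78.0 μb at 2.76, 5.02, 7, 8 and 13 TeV. The successive slopes in $L$ are 27, 39, 44 and 46 μb, increasing as Theorem 1 requires. The undivided values are not convex, which indicates that they carry the factor $K$.

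The 8 TeV result of Ref. [2] is normalized by the bias factor $0.404\pm0.032$, an uncertainty of 7.9%. If the simulated cross section is proportional to $K$, that result has a further ambiguity. The values $K=1.5$ and $K=1.8$ differ there by less than one unit of $\chi^2$, but would give predictions 20% apart.

Equation (8) contains neither factor, because any energy-independent normalization is absorbed in $\mu$. Its experimental error is smaller because it uses the two precise measurements directly. What the theorems add is a bound on the error of the interpolation itself.

### D. Beyond LHC energies

Apply Theorem 3 with $L$ at 13 TeV and $h=\ln(13/1.96)=1.892$. The two outer energies are then 1.96 and 86 TeV.

CDF measured 4.08 μb in $|y|<0.6$ at 1.96 TeV [22]. We identify $p\bar p$ with pp, which is exact for $gg$ and flavor-blind $qg$ channels. With the shape condition above, $3.40\le S(L-h,0)\le3.43\ \mu$b.

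If $S$ decreases with $|y|$ up to 2.5, then $8.25\le S(L,h)\le8.97\ \mu$b. The lower value is the sum of the prompt and non-prompt LHCb bins in $2<y<2.5$ [17]. We neglect the small differences between the upper $p_{\rm T}$ limits of the measurements. Equation (7) gives

$$
\frac{d\sigma}{dy}\Big|_{86\ {\rm TeV},\ y=0}=13\text{–}58\ \mu{\rm b}\ \ (\text{set A}),\qquad 17\text{–}34\ \mu{\rm b}\ \ (\text{set B}).
$$

The end points carry experimental errors of about 10–15%. The band is wide, but it requires no parametrization of the small-$x$ gluon density.

## V. Conclusions

We have shown that factorization ties the energy dependence of J/ψ production to its rapidity dependence through two wave inequalities. They hold for arbitrary non-negative matrix elements and feed-down, and they allow for weak comover absorption. They turn logarithmic and power-law interpolation into proved bounds, which cannot be improved within this class when $V=0$.

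At 8 TeV the interpolation error of the integrated mid-rapidity cross section is at most 3.6% with weak inputs, and 1.9% with inputs guided by data. The precision is therefore limited mainly by the measurements at 5.02 and 13 TeV. The proofs apply equally to any other inclusive cross section of the form (1).

The bounds are conditional on (A1)–(A3), and the tables also use the rapidity shape condition. We have not proved them for fixed-order calculations with negative weights. Nor have we proved them for the full output of a generator whose initial-state shower depends on the parton densities. A measured violation of Eq. (5) with $\lambda_0=0$ would exclude every model satisfying (A1) with monotone densities.

## Appendix

Here we derive Eq. (8). Let $S$ be even in $y$, with $0\le-\partial_y\ln S\le cy$ on $[0,T]$, and take $y_0=0$. Since $\langle S\rangle_r=\int_0^1S(rz)\,dz$,

$$
0\ge\frac{d\langle S\rangle_r}{dr}=\int_0^1z\,S'(rz)\,dz\ge-cr\int_0^1z^2S(rz)\,dz\ge-\frac{cr}{3}\langle S\rangle_r .
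$$

The last step is Chebyshev's inequality, as $z^2$ increases and $S(rz)$ does not. Hence, for $r\le r'\le T$,

$$
1\le\frac{\langle S\rangle_r}{\langle S\rangle_{r'}}\le e^{c(r'^2-r^2)/6}. \tag{9}
$$

On $|y|<r$, the values of $\ln S$ lie in an interval of length at most $cr^2/2$. Hoeffding's lemma [13] states that $\ln E\,e^Z-E\,Z\le\ell^2/8$ for a variable $Z$ confined to an interval of length $\ell$. Therefore

$$
\langle\ln S\rangle_r\ge\ln\langle S\rangle_r-c^2r^4/32 . \tag{10}
$$

For all energies in Table I, both $t$ and $T-t$ are below 0.66, and $0.9<T$. Apply the right inequality of Eq. (9) to the three windows in Eq. (5). The exponents combine into those of $W_\pm$, which gives the upper bound in Eq. (8).

For the lower bound, the left inequality of Eq. (9) gives $\langle S(L)\rangle_{0.9}\ge\langle S(L)\rangle_T$ and $\langle S_\pm\rangle_r\ge s_\pm$ for $r\le0.9$. Insert these and Eq. (10) into Eq. (6). The last term of Eq. (10) is below $2\times10^{-4}$ for $c=0.15$, and it is the correction omitted in Eq. (8).
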